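\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent{\em\textbf{Proof}} }{\hfill$\Box$\medskip}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tW}{\widetilde W}
\newcommand{\R}{\mathbb R}

\title{Design-Based Functional Principal Components Analysis\\
at Rate Root-$n$ from $n$ Point Readings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of $n$ fully observed curves gives the eigenvalues of the covariance
operator of a finite population with an error of order $n^{-1/2}$. We show
that $n$ \emph{point readings in total} do essentially as well. We construct a
non-adaptive sampling design, on units and times jointly, and an estimator
whose error is $O(n^{-1/2}\log n)$ simultaneously for all the eigenvalues.
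The logarithm disappears for eigenvalues above any fixed level. The curves are
only required to be bounded: no smoothness, eigengap, rank or model condition
is used, and the readings may be noisy. Bounded linear functionals of an
eigenfunction with isolated eigenvalue are estimated at rate $n^{-1/2}$ from
the same data. No strategy, even adaptive, has a faster rate. Fixed panels
cannot do better than $n^{-1/4}$, and they miss the root-$n$ rate in every
H\"older class. As an application, the large singular values of a bounded
matrix are estimated within $\epsilon$ from $O(\epsilon^{-2})$ entries, where
submatrix sampling reads about $\epsilon^{-4}$.
\end{abstract}

\section{Introduction and notations}

Networks of sensors, such as electricity meters, produce more curves than can
be transmitted or stored. Survey sampling is a natural answer, and Cardot,
Chaouch, Goga and Labru\`ere (2010) developed Functional Principal Components
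Analysis (FPCA) in this framework. They proved that a sample of $n$ curves gives
\begin{equation}\label{whole}
E\Big(\sup_j|\widehat\lambda_j-\lambda_j|\Big)^2=O(n^{-1}),
\end{equation}
where the $\lambda_j$ are the eigenvalues of the population covariance
operator. In their work, a selected unit is observed at all times. The scarce
resource, however, is the number of values transmitted, and the practical
question is how accurate FPCA can be for a given number of \emph{readings}.
One may then let the sample change over time. Degras (2014) studied such
designs for the mean curve, and Cardot, Goga and Lardin (2013) pointed to them
as a direction for research.

For principal components, the theory of discretely observed curves rests on
smoothness. Hall, M\"uller and Wang (2006) obtain root-$n$ consistent
estimators of a fixed number of separated eigenvalues from a few random
readings per curve, when the covariance function is smooth. Bourarach,
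Picard, Rivoirard and Roche (2026) give minimax bounds for a common grid, with
a discretization term governed by a H\"older exponent. Without smoothness, the
closest results concern the sampling of bounded matrices. Bhattacharjee
\textit{et al.} (2024) and Swartworth and Woodruff (2025) approximate the
normalized spectrum of a symmetric matrix by that of a random submatrix. The
bound of the latter authors, which is optimal for this method, uses about
$\epsilon^{-4}$ entries for an accuracy $\epsilon$. This is the rate
$n^{-1/4}$ in the number of readings. For positive semidefinite matrices it
improves to about $n^{-1/3}$ (see also Bhattacharjee, Musco and Rutkowski,
2026). Khetan and Oh (2017) estimate Schatten norms from a few entries, with
sample sizes that grow with the dimension.

We prove that (\ref{whole}) remains true, up to a logarithmic factor, when $n$
counts single readings instead of whole curves. The population is any family
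of bounded measurable curves. In this generality neither a curve nor the
covariance operator can be consistently estimated from finitely many readings.
The spectrum can, and at the parametric rate. The reason is that a small
block of readings locates the leading eigenspaces with an error of order
$n^{-1/4}$, and that this error affects the eigenvalues only through its
square. The remaining readings serve to estimate the operator on these
approximate eigenspaces. A unit needs about $1/\lambda$ readings to be
informative on eigenvalues of size $\lambda$, so the design mixes several
intensities of observation.

Several ingredients are borrowed. Subspaces spanned by sampled rows and
columns go back to Frieze, Kannan and Vempala (2004), ridge-regularized
sampling bounds to Alaoui and Mahoney (2015), and entrywise sampling to
Achlioptas and McSherry (2007). The quadratic error of a compression is
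classical (Mathias, 1998). Treating each magnitude of eigenvalues with its own
precision is the idea of the analysis of Swartworth and Woodruff (2025), and
sharing a budget between levels is that of multilevel Monte Carlo (Giles,
2008). Our correction of the eigenfunctions uses the influence function
approach of Deville (1999) and Cardot \textit{et al.} (2010).

Section 2 describes the design and the estimators. Upper and lower bounds are
stated in section 3, and section 4 applies them to large matrices. All the
proofs are in the Appendix. The letters $c$ and $C$ denote positive absolute
constants, and $a\lesssim b$ means $a\le Cb$. We write $|\cdot|$ for the
Euclidean norm, $\|\cdot\|$ for other Hilbert norms and for operator norms,
$\|\cdot\|_2$ for the Hilbert-Schmidt norm and $\preceq$ for the order of
symmetric operators.

\section{Survey framework and PCA}

\subsection{FPCA with a budget of readings}

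Each unit $k$ of $U=\{1,\ldots,N\}$ carries a fixed measurable curve $Y_k$ on
$[0,1]$. The mean curve and the covariance operator on $L^2[0,1]$ are
\[
\mu=\frac1N\sum_{k\in U}Y_k,\qquad
\Gamma=\frac1N\sum_{k\in U}(Y_k-\mu)\otimes(Y_k-\mu).
\]
The eigenvalues of $\Gamma$ are $\lambda_1\ge\lambda_2\ge\cdots\ge0$, with
orthonormal eigenfunctions $v_j$. A \emph{reading} is one measurement of
$Y_k(t)$ at a chosen pair $(k,t)$. A \emph{strategy} consists of a random
choice of at most $n$ readings and of an estimator. It is \emph{non-adaptive}
if the choice does not depend on the observed values. It is a \emph{panel} if
moreover the pairs form a product set $\mathcal S\times\mathcal T$.

Centering is handled by differences. Equip $\Omega=U\times U$ with the uniform
probability and put, for $\omega=(k,l)$,
\[
Z(\omega,t)=\frac{Y_k(t)-Y_l(t)}2,\qquad
(\cZ h)(\omega)=\int_0^1Z(\omega,t)h(t)\,dt .
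\]
Then $\cZ^*\cZ=\Gamma/2$, so that $\lambda_j=2\sigma_j^2$, where the $\sigma_j$
are the singular values of $\cZ:L^2[0,1]\to L^2(\Omega)$. A measurement
$\tZ(\omega,t)$ of $Z(\omega,t)$ costs two readings.

\subsection{The sampling design}

For $n\ge256$, let $m=\lfloor\sqrt n/8\rfloor$ and $L=\lfloor\log_2m\rfloor$.
To each \emph{level} $\ell=1,\ldots,L$ we attach
\[
d=2^\ell,\qquad \tau=1/d,\qquad w_\ell=\min(\ell^2,L),\qquad
p=\lceil m^2/(w_\ell d)\rceil .
\]
The dependence on $\ell$ is omitted when the level is fixed. All the draws
below are uniform and independent.
\begin{itemize}
\item \emph{Core.} Draw $\omega_1,\ldots,\omega_m$ and $t_1,\ldots,t_m$, and
measure $Z$ at all the $(\omega_i,t_{i'})$.
\item \emph{Time arm of each level.} Draw $p$ new times $t'_i$. For each one,
draw two lists of $d$ indices $I\le m$ and measure $Z(\omega_I,t'_i)$ for all
these indices.
\item \emph{Unit arm of each level.} Draw $p$ new pairs $\omega'_i$. For each
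one, draw two lists of $d$ indices $I\le m$ and measure $Z(\omega'_i,t_I)$ for
all these indices.
\item \emph{Links of each level.} Draw $pd$ couples $(i,i')\in\{1,\ldots,p\}^2$
and measure $Z(\omega'_i,t'_{i'})$.
\item \emph{Paths.} Repeat $m^2$ times: draw $t,t',\omega$ and $I,I'\le m$, and
measure $Z$ at $(\omega_I,t)$, $(\omega_{I'},t)$, $(\omega,t)$, $(\omega,t')$
and $(\omega_{I'},t')$.
\end{itemize}
Since $\sum_\ell1/w_\ell<3$, the levels use
$\sum_\ell5pd\le15m^2+10m\le20m^2$ measurements. The total cost is at most
$2(1+20+5)m^2\le n$ readings. The design is non-adaptive.

\subsection{Estimators of the eigenelements}

Let $\mathcal E$ be $\R^m$ with inner product $m^{-1}\sum_ia(i)b(i)$. The core
defines an operator on $\mathcal E$,
\[
(\tW b)(i)=\frac1m\sum_{i'}\tZ(\omega_i,t_{i'})\,b(i').
\]
Write its singular value decomposition as $\tW b_j=s_ja_j$, with $(a_j)$ and
$(b_j)$ orthonormal bases of $\mathcal E$ and $s_1\ge s_2\ge\cdots$. Put
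$s_j=0$ for $j>m$.

At level $\ell$, let $r$ be the number of indices $j$ such that
$s_j^2\ge\tau$, and define the vectors $\alpha(i)=(a_j(i)/s_j)_{j\le r}$ and
$\beta(i)=(b_j(i)/s_j)_{j\le r}$. Summing over the first lists of the arms, set
\[
\widehat f_i=\frac1d\sum_I\tZ(\omega_I,t'_i)\,\alpha(I),\qquad
\widehat g_i=\frac1d\sum_I\tZ(\omega'_i,t_I)\,\beta(I).
\]
The second lists give $\widehat f_i^\circ$ and $\widehat g_i^\circ$ in the same
way. Let $\widehat A$ and $\widehat B$ be the symmetric parts of
$p^{-1}\sum_i\widehat f_i\widehat f_i^{\circ\top}$ and
$p^{-1}\sum_i\widehat g_i\widehat g_i^{\circ\top}$, and let
\[
\widehat M=\frac1{pd}\sum_{\text{links }(i,i')}
\tZ(\omega'_i,t'_{i'})\,\widehat g_i\,\widehat f_{i'}^{\top}.
\]
Denote by $\widehat\rho_{\ell,j}$ the $j$th singular value of
$\widehat B^{-1/2}\widehat M\widehat A^{-1/2}$, or $0$ if $\widehat A$ or
$\widehat B$ is not positive definite. The core tells which level to use for
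index $j$. With $\ell(j)=\inf\{\ell\ge1:2^\ell s_j^2\ge16\}$, we define
\begin{equation}\label{est}
\widehat\lambda_j=\min\big(2\widehat\rho_{\ell(j),j}^{\,2},\,4s_j^2\big)
\ \text{ if }\ell(j)\le L,\qquad
\widehat\lambda_j=2s_j^2\ \text{ otherwise.}
\end{equation}

Consider now $\langle v_j,\phi\rangle$ for a known bounded function $\phi$,
which may be specified once the readings have been taken. Put
$\phi_m=(\phi(t_i))_{i\le m}$, $y=\tW\phi_m$ and
\[
\theta_0=\frac{\langle a_j,y\rangle}{s_j},\qquad
z=\frac1{s_j^2}\Big(\sum_{l\ne j}\frac{\langle a_l,y\rangle}{s_j^2-s_l^2}\,a_l
-\frac{\theta_0}{s_j}\,a_j\Big).
\]
With $\widetilde f(I,t)=\tZ(\omega_I,t)a_j(I)/s_j$ and
$\widetilde h(I,t)=\phi(t)/s_j^2+\tZ(\omega_I,t)z(I)$, each path gives a score
\begin{align*}
\psi={}&\widetilde f(I,t)\phi(t)
-\frac{\theta_0}2\big(\widetilde f(I,t)\widetilde f(I',t)-1\big)\\
&+\widetilde h(I,t)\big(\tZ(\omega,t)\tZ(\omega,t')\widetilde f(I',t')
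-s_j^2\widetilde f(I',t)\big).
\end{align*}
The estimator $\widehat\theta_j(\phi)$ is the mean of the $m^2$ scores,
projected on $[-1,1]$. It is $0$ if a denominator vanishes.

\section{Asymptotic Properties}

The upper bounds hold for every $N$ and every $n\ge256$ under two assumptions.
\begin{itemize}
\item[\textbf{(A1)}] $|Y_k(t)|\le1$ for all $k\in U$ and $t\in[0,1]$.
\item[\textbf{(A2)}] Given the design, the readings are independent, take values
in $[-1,1]$, and a reading at $(k,t)$ has expectation $Y_k(t)$.
\end{itemize}
Exact readings satisfy (A2). Cardot \textit{et al.} (2010) only bound the
$L^2$ norms of the curves. This cannot suffice here, since point readings do
not detect curves supported by a very short interval.

\subsection{Rates of convergence}

The following proposition is our main result.

\begin{prop}\label{main}
Assume (A1) and (A2). For every $x\ge1$, with probability at least $1-Ce^{-x}$,
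\[
|\widehat\lambda_j-\lambda_j|\le\frac{Cx^{3/2}}{\sqrt n}\,
\min\big\{\log n,\ \log^{3/2}(e/\lambda_j)\big\}\qquad\text{for all }j\ge1 .
\]
Consequently, for every $\lambda\in(0,1]$,
\[
E\sup_j(\widehat\lambda_j-\lambda_j)^2\le\frac{C\log^2n}n,\qquad
E\sup_{j:\,\lambda_j\ge\lambda}(\widehat\lambda_j-\lambda_j)^2
\le\frac{C\log^3(e/\lambda)}n .
\]
\end{prop}

Multiple and clustered eigenvalues are allowed. For the eigenfunctions a gap
is needed to identify the target. We put $\lambda_0=\infty$.

\begin{prop}\label{vect}
Assume (A1), (A2) and
$\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})\ge\delta>0$. There is a
random sign $\iota$, determined by the core and the population, such that for
every measurable $\phi$ with $\sup_t|\phi(t)|\le1$,
\[
E\big(\widehat\theta_j(\phi)-\langle\iota v_j,\phi\rangle\big)^2\le C_\delta/n,
\]
where $C_\delta$ depends on $\delta$ only.
\end{prop}

For instance, let $(e_i)$ be an orthonormal basis with $\sup_{i,t}|e_i(t)|\le b$,
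and suppose that $\sum_ii^{2\nu}\langle v_j,e_i\rangle^2\le Q$. Then
$\widehat v_j=\sum_{i\le J}b\,\widehat\theta_j(e_i/b)e_i$ satisfies
$E\|\widehat v_j-\iota v_j\|^2\le C_\delta b^2J/n+QJ^{-2\nu}$. A choice of $J$
of order $n^{1/(2\nu+1)}$ gives the usual nonparametric rate
$n^{-2\nu/(2\nu+1)}$. Only the eigenfunction of interest has to be smooth.

\subsection{Lower bounds}

Let $\mathcal F_0$ be the class of populations satisfying (A1). For $\nu>0$,
let $\mathcal F_\nu$ be the subclass in which the derivatives of the curves up
to order $\lceil\nu\rceil-1$ are bounded by $1$, the last one being H\"older
with exponent $\nu+1-\lceil\nu\rceil$ and constant $1$.

\begin{prop}\label{lower}
Suppose that the readings are exact, that $N\ge4n$ is even, and let $\nu\ge0$.
\begin{enumerate}
\item[(i)] Every strategy, adaptive or not, satisfies
$\sup_{\mathcal F_\nu}E(\widehat\lambda_1-\lambda_1)^2\ge c/n$.
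\item[(ii)] Every panel satisfies
$\sup_{\mathcal F_\nu}E(\widehat\lambda_1-\lambda_1)^2\ge
c_\nu\,n^{-(2\nu+1)/(2\nu+2)}$, where $c_\nu>0$ depends on $\nu$ only.
\item[(iii)] Let $D$ be a power of two with $C\le D\le\sqrt n$, and let $N$ be a
large enough multiple of $2D$. Every non-adaptive strategy satisfies
$\sup E(\widehat\lambda_1-\lambda_1)^2\ge c/n$, the supremum being over the
populations of $\mathcal F_0$ with $1/(100D)\le\lambda_1\le1/D$.
\end{enumerate}
\end{prop}

By (i), Proposition \ref{main} is optimal up to the logarithm. By (ii), the
gain over panels is polynomial in $n$ for every finite smoothness, and for
$\nu=0$ panels need $\epsilon^{-4}$ readings to reach an accuracy $\epsilon$.
By (iii), small eigenvalues are no easier: the order $n^{-1/2}$ is the right
one for non-adaptive designs, up to logarithms, at every magnitude between
$n^{-1/2}$ and a constant. We do not know whether a logarithm is necessary in
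the uniform bound, and we have made no attempt to optimize the constants.

\section{An application to large matrices}

The proof of Proposition \ref{main} only uses that $\Omega$ is a finite
probability space and that $Z$ and its measurements are bounded by $1$. Take
for $Z$ an $N\times N'$ matrix with entries in $[-1,1]$, each column occupying
an interval of length $1/N'$. Then $\sigma_j$ is its $j$th singular value
divided by $\sqrt{NN'}$. Put $\widehat\sigma_j=(\widehat\lambda_j/2)^{1/2}$.
Since $|a-b|\le\min(|a^2-b^2|/b,\,|a^2-b^2|^{1/2})$ for $a,b\ge0$, we get the
following consequence.

\begin{prop}\label{mat}
From $n$ entries drawn non-adaptively, with probability at least $0.9$, for all $j$,
\[
|\widehat\sigma_j-\sigma_j|\le C\min\Big\{
\frac{\log^{3/2}(e/\sigma_j)}{\sigma_j\sqrt n},\
\frac{\log n}{\sigma_j\sqrt n},\ \frac{\sqrt{\log n}}{n^{1/4}}\Big\}.
\]
\end{prop}

For singular values, the last term is the rate of Swartworth and Woodruff
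(2025), who also recover the signs of the eigenvalues of a symmetric matrix.
The other two terms show that the cost $\epsilon^{-4}$ is due to the singular
values of order $\epsilon$. Up to logarithms, an accuracy $\epsilon$ on
$\sigma_j\ge\epsilon$ needs only $\epsilon^{-2}\sigma_j^{-2}$ entries. For
example, the largest adjacency eigenvalue of a graph on $N$ vertices, with
edge density bounded away from zero, is estimated within $\epsilon N$ from
$O(\epsilon^{-2})$ edge queries.

\section*{Appendix : proofs}

Three published inequalities are used.
\begin{itemize}
\item[\textbf{(I1)}] (Tropp, 2015, Theorem 7.3.1.) Let $S$ be a sum of independent
centered random matrices of norm at most $b$. Suppose $ESS^*\preceq V_1$ and
$ES^*S\preceq V_2$, and put $v=\max(\|V_1\|,\|V_2\|)$. For $u\ge\sqrt v+b/3$,
\[
\Pr(\|S\|\ge u)\le4\,\frac{\mathrm{tr}\,V_1+\mathrm{tr}\,V_2}v\,
\exp\Big(-\frac{u^2/2}{v+bu/3}\Big).
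\]
\item[\textbf{(I2)}] (Talagrand's inequality, see Bousquet, 2002.) Let $\xi_i$ be
independent centered vectors of $\R^r$ with $|\xi_i|\le2$ and
$\sum_iE\xi_i\xi_i^\top\preceq I$. For $u\ge1$,
$\Pr(|\sum_i\xi_i|>2\sqrt r+Cu)\le e^{-u}$.
\item[\textbf{(I3)}] (Vershynin, 2018, Theorem 4.4.5.) An $m\times m$ matrix with
independent centered entries bounded by $2$ has norm at most $C(\sqrt m+u)$
with probability at least $1-2e^{-u^2}$.
\end{itemize}
Since $U$ is finite, the operators to which we apply (I1) act on fixed
finite-dimensional spaces.

\begin{lem}\label{bern}
Let $X_1,\ldots,X_p$ be independent copies of a random matrix $X$ such that
$\|EXX^*\|\le v$, $\|EX^*X\|\le v$, $E\|X\|_2^2\le\kappa v$ and
$\Pr(\|X\|>K)\le e^{-q}/p$, where $q\ge1$ and $\log\kappa\lesssim q$. With
probability at least $1-Ce^{-q}$,
\[
\Big\|\frac1p\sum_iX_i-EX\Big\|\lesssim\sqrt{\frac{vq}p}+\frac{Kq}p .
\]
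\end{lem}

\begin{proof}
Replace $X_i$ by $X_i\mathbf 1\{\|X_i\|\le K\}$. The sum is unchanged with
probability at least $1-e^{-q}$. By the Cauchy-Schwarz inequality, the
expectation moves by at most $\sqrt{v/p}$. Apply (I1) with $b=2K$,
$V_2=pEX^*X$, and $V_1$ equal to $pEXX^*$ plus a rank one term that brings its
norm to $pv$. The trace ratio is then at most $2\kappa+1$.
\end{proof}

Fix $x\ge1$ and put
\[
q=x+\ell,\qquad \epsilon_\ell=\frac{x^{3/2}\sqrt{\ell w_\ell}}m,\qquad
\eta=\eta_\ell=2^\ell\epsilon_\ell .
\]
A level is called \emph{good} if $\eta_\ell\le c_0$, where $c_0<1/2$ is a small
absolute constant. As $q\le2x\ell$, $w_\ell\ge\ell$ and $p\ge m^2/(w_\ell d)$,
we have
\begin{equation}\label{sizes}
\frac qm\le2\epsilon_\ell,\qquad \frac{qd}m\le2\eta,\qquad
\frac{qd}p\le\frac{2\eta^2}{x^2},\qquad \frac q{\sqrt{pd}}\le2\eta .
\end{equation}
Let $W$ be defined as $\tW$, with $Z$ in place of $\tZ$. Define also
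$R:L^2[0,1]\to\mathcal E$ and $T:\mathcal E\to L^2(\Omega)$ by
\[
(Rh)(i)=\langle Z(\omega_i,\cdot),h\rangle,\qquad
Tb=\frac1m\sum_ib(i)Z(\cdot,t_i).
\]
For $j\le r$, put $f_j=R^*a_j/s_j$ and $g_j=Tb_j/s_j$. We regard
$f(t)=(f_j(t))_{j\le r}$ and $g(\omega)=(g_j(\omega))_{j\le r}$ as vectors. For
$u\in\R^r$, let $Fu=\sum_ju_jf_j$ and $Gu=\sum_ju_jg_j$, and let $\Pi_F,\Pi_G$
be the orthogonal projections on the ranges of $F$ and $G$. Finally, put
\[
A=F^*F,\qquad B=G^*G,\qquad M=G^*\cZ F .
\]
When $A$ and $B$ are invertible, the singular values $\rho_j$ of
$B^{-1/2}MA^{-1/2}$ are those of $\Pi_G\cZ\Pi_F$. Lemma \ref{core} compares
$\rho_j$ with $\sigma_j$, and Lemma \ref{arms} compares
$\widehat\rho_{\ell,j}$ with $\rho_j$.

\begin{lem}\label{core}
At a good level, the following holds on an event which depends on the core
only and has probability at least $1-Ce^{-q}$.
\begin{enumerate}
\item[(a)] $\frac{16}{25}(s_j^2+\tau)\le\sigma_j^2+\tau\le
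\frac{25}{16}(s_j^2+\tau)$ for all $j$.
\item[(b)] The eigenvalues of $A$ and $B$ lie in $[3/5,3/2]$, and
$\|\cZ(I-\Pi_F)\|$ and $\|(I-\Pi_G)\cZ\|$ are at most $2\sqrt\tau$.
\item[(c)] If $\ell(j)=\ell$, then $\sigma_j^2\le2s_j^2<64\tau$ and
$0\le\sigma_j^2-\rho_j^2\lesssim\epsilon_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on the $\omega_i$. The vector
$\xi(t)=\big(Z(\cdot,t),(Z(\omega_i,t))_{i\le m}\big)$ of
$L^2(\Omega)\oplus\mathcal E$ has squared norm at most $2$. The mean of
$\xi(t)\otimes\xi(t)$ over $[0,1]$ and its mean over $t_1,\ldots,t_m$ are
\[
\Sigma=\begin{pmatrix}\cZ\cZ^*&\cZ R^*\\R\cZ^*&RR^*\end{pmatrix},\qquad
\widehat\Sigma=\begin{pmatrix}TT^*&TW^*\\WT^*&WW^*\end{pmatrix}.
\]
The vector $\xi'=(\Sigma+\tau)^{-1/2}\xi(t)$ satisfies $\|\xi'\|^2\le2d$ and
$E\,\xi'\otimes\xi'\preceq I$. Lemma \ref{bern}, applied to $\xi'\otimes\xi'$
with $v=K=\kappa=2d$, gives
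\begin{equation}\label{ridge}
\big\|(\Sigma+\tau)^{-1/2}(\widehat\Sigma-\Sigma)(\Sigma+\tau)^{-1/2}\big\|
\le\zeta:=C\sqrt{qd/m}.
\end{equation}
The same bound holds when the roles of $\omega$ and $t$ are exchanged. By (I3)
we also have $\|\tW-W\|\le\zeta\sqrt\tau$, after increasing $C$. We work on the
intersection of these three events. By (\ref{sizes}), $\zeta\le1/20$ if $c_0$
is small.

Write $\Sigma_1\simeq\Sigma_2$ when
$\frac45(\Sigma_2+\tau)\preceq\Sigma_1+\tau\preceq\frac54(\Sigma_2+\tau)$.
Replacing $W$ by $\tW$ multiplies $(\|W^*a\|^2+\tau\|a\|^2)^{1/2}$ by a factor
in $[1-\zeta,1+\zeta]$, and $[(1-\zeta)^3,(1+\zeta)^3]\subset[4/5,5/4]$. The
diagonal blocks of (\ref{ridge}) and of its counterpart thus give
\begin{equation}\label{four}
TT^*\simeq\cZ\cZ^*,\qquad \tW\tW^*\simeq RR^*,\qquad
R^*R\simeq\cZ^*\cZ,\qquad \tW^*\tW\simeq T^*T .
\end{equation}
The second and third relations imply (a).

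For $u\in\R^r$, put $a=\sum_{j\le r}u_ja_j/s_j$. Then $Fu=R^*a$,
$\|\tW^*a\|=|u|$ and $\tau\|a\|^2\le|u|^2$. Hence (\ref{four}) gives
$\frac35|u|^2\le\|Fu\|^2\le\frac32|u|^2$. Next, a unit vector $a'$ orthogonal
to $a_1,\ldots,a_r$ has $\|\tW^*a'\|^2<\tau$, so that
$\|R^*a'\|^2\le3\tau/2$. If $h$ is a unit vector orthogonal to the range of
$F$, then $Rh$ is orthogonal to $a_1,\ldots,a_r$. Therefore
$\|Rh\|^2\le3\tau/2$ and $\|\cZ h\|^2\le17\tau/8$. By symmetry we get (b).

We now show that $\cZ$ nearly maps the range of $F$ into that of $G$. Let $y$
be a unit vector orthogonal to the range of $G$. By (b) and (\ref{four}),
$\|\cZ^*y\|+\|T^*y\|\lesssim\sqrt\tau$. With $u$ and $a$ as above,
$T\tW^*a=\sum_{j\le r}u_jTb_j$ belongs to the range of $G$, so that
\[
\langle y,\cZ Fu\rangle=\langle y,(\cZ R^*-TW^*)a\rangle
+\langle T^*y,(W-\tW)^*a\rangle .
\]
By the off-diagonal block of (\ref{ridge}), the first term is bounded by
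\[
\zeta\,(\|\cZ^*y\|^2+\tau)^{1/2}(\|R^*a\|^2+\tau\|a\|^2)^{1/2}
\lesssim\zeta\sqrt\tau\,|u| .
\]
The second one is at most $\|T^*y\|\,\zeta\sqrt\tau\,\|a\|
\lesssim\zeta\sqrt\tau\,|u|$. Thus $\|(I-\Pi_G)\cZ\Pi_F\|\le b:=C\zeta\sqrt\tau$
and, by symmetry, $\|\Pi_G\cZ(I-\Pi_F)\|\le b$.

Let $\mathcal D(y,h)=(\cZ h,\cZ^*y)$ on $L^2(\Omega)\oplus L^2[0,1]$. The
positive eigenvalues of $\mathcal D$ are the nonzero $\sigma_j$. Decompose a
vector as $\chi=\chi_1+\chi_2$, with $\chi_1=(\Pi_G\oplus\Pi_F)\chi$. By (b)
and the inequality
$2b\|\chi_1\|\|\chi_2\|\le b^2\tau^{-1/2}\|\chi_1\|^2+\sqrt\tau\|\chi_2\|^2$,
\[
\langle\chi,\mathcal D\chi\rangle\le\langle\chi_1,\mathcal D\chi_1\rangle
+b^2\tau^{-1/2}\|\chi_1\|^2+3\sqrt\tau\,\|\chi_2\|^2 .
\]
The min-max principle gives, for $j\le r$,
\[
\rho_j\le\sigma_j\le\max\big(\rho_j+b^2\tau^{-1/2},\,3\sqrt\tau\big).
\]
If $\ell(j)=\ell$, then $16\tau\le s_j^2<32\tau$, because $s_j\le1$ forces
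$\ell(j)\ge4$. By (a), $9\tau<\sigma_j^2\le2s_j^2$. It follows that
$\sigma_j^2-\rho_j^2\le2\sigma_jb^2\tau^{-1/2}\lesssim\zeta^2\tau\lesssim q/m$,
and (\ref{sizes}) gives (c).
\end{proof}

\begin{lem}\label{arms}
At a good level, conditionally on a core for which Lemma \ref{core} holds, we
have with probability at least $1-Ce^{-q}$ that
$|\widehat\rho_{\ell,j}^{\,2}-\rho_j^2|\lesssim\epsilon_\ell$ for all $j$ such
that $\ell(j)=\ell$.
\end{lem}

\begin{proof}
\emph{Moments.} As the entries of the core are bounded by $1$, we have
$\sum_js_j^2\le1$ and $\sum_js_j^2a_j(i)^2\le1$ for each $i$. Hence $r\le d$ and
$|\alpha(i)|\le d$. Moreover $m^{-1}\sum_i\alpha(i)\alpha(i)^\top$ is diagonal
with entries $s_j^{-2}\le d$, and $|f(t)|^2\le d$ by Bessel's inequality.

Given $t'_i=t$, the vector $\widehat f_i$ is therefore a sum of $d$ independent
vectors of norm at most $1$. Its mean is $f(t)$ and its covariance is at most
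$I$. Consequently,
\begin{equation}\label{mom}
E\big(|\widehat f_i|^2\mid t'_i\big)\le2d,\qquad
E\,\widehat f_i\widehat f_i^\top\preceq A+I\preceq3I .
\end{equation}
By (I2), $\Pr(|\widehat f_i|^2>K_0)\le e^{-q}/(2p)$ with
$K_0=C\big(d+(q+\log p)^2\big)$. The same facts hold for $\widehat f_i^\circ$,
$\widehat g_i$ and $\widehat g_i^\circ$. By (\ref{sizes}), $p\ge d$. Since
$\log p\le q+\log(p/d)$ and $\ell^2\lesssim d$, we have
$K_0\lesssim x^2d+\sqrt{p/d}$, and (\ref{sizes}) yields
\begin{equation}\label{K0}
\sqrt{qd/p}+K_0q/p\lesssim\eta .
\end{equation}
In each use of Lemma \ref{bern} below, we can take $\kappa=Cd$ and $K=CK_0$.

\emph{Gram matrices.} The matrix $\widehat f_i\widehat f_i^{\circ\top}$ has
mean $A$. By (\ref{mom}) and the conditional independence of the two lists, it
satisfies Lemma \ref{bern} with $v=Cd$. The same is true for the unit arm, so
\begin{equation}\label{gram}
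\|\widehat A-A\|+\|\widehat B-B\|\lesssim\eta .
\end{equation}
Put $Q_F=p^{-1}\sum_i\widehat f_i\widehat f_i^\top$, and define $Q_G$ likewise.
Lemma \ref{bern}, applied to
$\widehat f_i\widehat f_i^\top\mathbf 1\{|\widehat f_i|^2\le K_0\}$ with
$v=3K_0$, has an error of order $\sqrt\eta$. With the required probability, we
thus have
\begin{equation}\label{Q}
\max_i|\widehat f_i|^2\le K_0,\qquad \max_i|\widehat g_i|^2\le K_0,\qquad
\|Q_F\|\le4,\qquad \|Q_G\|\le4 .
\end{equation}

\emph{Time arm.} Let $h(\omega)=p^{-1}\sum_iZ(\omega,t'_i)\widehat f_i$, and
define $H:\R^r\to L^2(\Omega)$ by $(Hu)(\omega)=h(\omega)^\top u$. Then
$EH=\cZ F$. The vector $\xi_i=(\cZ\cZ^*+\tau)^{-1/2}Z(\cdot,t'_i)$ satisfies
$\|\xi_i\|^2\le d$ and $E\,\xi_i\otimes\xi_i\preceq I$. By (\ref{mom}), Lemma
\ref{bern} applies to $\xi_i\widehat f_i^\top$ with $v=3d$, and gives
\[
|(H-\cZ F)^*y|\lesssim\eta\big(\|\cZ^*y\|+\sqrt\tau\,\|y\|\big)
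\qquad\text{for all }y\in L^2(\Omega).
\]
Put $M_1=G^*H$. Lemma \ref{core}(b) shows that
$\|\cZ^*Gu\|\lesssim|M^\top u|+\sqrt\tau|u|$. Taking $y=Gu$, we obtain
\begin{equation}\label{step1}
|(M_1-M)^\top u|\lesssim\eta\big(|M^\top u|+\sqrt\tau\,|u|\big).
\end{equation}
Taking instead $y$ orthogonal to the range of $G$, we obtain
$\|(I-\Pi_G)H\|\lesssim\sqrt\tau$. Hence
$\|Hu\|\lesssim|M_1u|+\sqrt\tau|u|$.

\emph{Unit arm.} Condition also on a time arm for which the above bounds hold.
By the Cauchy-Schwarz inequality, $|h(\omega)|^2\le\|Q_F\|\le4$ for every
$\omega$. The matrix $M_2=p^{-1}\sum_i\widehat g_i\,h(\omega'_i)^\top$ has mean
$M_1$. The vector $\xi'_i=(H^*H+\tau)^{-1/2}h(\omega'_i)$ satisfies
$|\xi'_i|^2\le4d$ and $E\xi'_i\xi_i'^\top\preceq I$. Lemma \ref{bern}, applied
to $\widehat g_i\xi_i'^\top$ with $v=12d$, gives
\begin{equation}\label{step2}
|(M_2-M_1)u|\lesssim\eta\big(\|Hu\|+\sqrt\tau\,|u|\big)
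\lesssim\eta\big(|M_1u|+\sqrt\tau\,|u|\big).
\end{equation}

\emph{Links.} Condition on both arms, and suppose that (\ref{Q}) holds. Then
$\widehat M$ is the average of $pd$ independent copies of a matrix $X$ with
$EX=M_2$, $\|X\|\le K_0$, $EXX^\top\preceq(\mathrm{tr}\,Q_F)Q_G\preceq16dI$ and
$EX^\top X\preceq16dI$. Lemma \ref{bern} and (\ref{K0}) give
\begin{equation}\label{step3}
\|\widehat M-M_2\|\lesssim\sqrt{q/p}+K_0q/(pd)\lesssim\eta\sqrt\tau .
\end{equation}

\emph{Conclusion.} Suppose that two matrices satisfy
$|(X'-X)u|\le\eta'(|Xu|+\sqrt\tau|u|)$ for all $u$, with $\eta'\le1$. By the
min-max principle, their $j$th singular values differ by at most
$\eta'(\sigma_j(X)+\sqrt\tau)$. By Lemma \ref{core}(b), the bounds
(\ref{step1})--(\ref{step3}) remain valid, with other constants, when
$M,M_1,M_2,\widehat M$ are multiplied by $B^{-1/2}$ on the left and by
$A^{-1/2}$ on the right. If $\ell(j)=\ell$, then $\rho_j\le8\sqrt\tau$. The
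three steps therefore show that the $j$th singular value of
$B^{-1/2}\widehat MA^{-1/2}$ is within $C\eta\sqrt\tau$ of $\rho_j$.

By (\ref{gram}), $\widehat A$ and $\widehat B$ are positive definite, and the
singular values of $A^{1/2}\widehat A^{-1/2}$ and $\widehat B^{-1/2}B^{1/2}$
lie in $[1-C\eta,1+C\eta]$. Hence
$|\widehat\rho_{\ell,j}-\rho_j|\lesssim\eta\sqrt\tau$ and
$|\widehat\rho_{\ell,j}^{\,2}-\rho_j^2|\lesssim\eta\tau=\epsilon_\ell$.
\end{proof}

\begin{proof} of proposition \ref{main}.\\
The sequence $\eta_\ell$ is increasing and $\eta_L\ge2^L/m>1/2$. There is thus
a first level $\ell^*\le L$ which is not good. With probability at least
$1-C\sum_\ell e^{-x-\ell}\ge1-Ce^{-x}$, Lemmas \ref{core} and \ref{arms} hold
at all the levels $\ell<\ell^*$.

If $\ell(j)<\ell^*$, these lemmas give
$|2\widehat\rho_{\ell(j),j}^{\,2}-\lambda_j|\lesssim\epsilon_{\ell(j)}$ and
$\lambda_j\le4s_j^2\lesssim2^{-\ell(j)}$. In particular the truncation in
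(\ref{est}) can only reduce the error.

If $\ell(j)\ge\ell^*$, then $s_j^2\lesssim2^{-\ell^*}$, and
$\lambda_j\lesssim2^{-\ell^*}$ by Lemma \ref{core}(a) at level $\ell^*-1$. Both
bounds are trivial when $\ell^*=1$. As $0\le\widehat\lambda_j\le4s_j^2$, the
error is at most $C2^{-\ell^*}\le C\epsilon_{\ell^*}/c_0$.

In both cases, $|\widehat\lambda_j-\lambda_j|\lesssim\epsilon_\ell$ for a level
$\ell\le L$ such that $\lambda_j\lesssim2^{-\ell}$. As $\lambda_j\le1$, this
implies $\ell\lesssim\log(e/\lambda_j)$. The first claim follows from
$\epsilon_\ell\le x^{3/2}\min(\ell^{3/2},L)/m$. The estimator does not depend
on $x$, so the moment bounds follow by integration in $x$.
\end{proof}

\begin{proof} of proposition \ref{vect}.\\
In this proof the constants depend on $\delta$. Put $\Lambda=\cZ^*\cZ$ and
\[
\Delta_0=\|R^*R-\Lambda\|+\|\tW\tW^*-RR^*\|,\qquad
\Delta=\Delta_0+\|y-R\phi\| .
\]
The difference $R^*R-\Lambda$ is the average of $m$ independent, centered and
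bounded elements of a Hilbert space. Given the $\omega_i$, so are $WW^*-RR^*$
and $W\phi_m-R\phi$. Together with (I3), this gives $E\Delta^4\lesssim m^{-2}$.
The event $\Delta_0>\delta/16$ then has probability $O(m^{-2})$, and the error
is always at most $2$. We may therefore suppose that $\Delta_0\le\delta/16$.
The $j$th eigenvalues of $R^*R$, $RR^*$ and $\tW\tW^*$ are then at distance at
least $\delta/4$ from zero and from the other eigenvalues.

For a symmetric operator $\Sigma$ with an isolated simple eigenvalue $\lambda$,
the eigenprojection $P$ and the reduced resolvent
$(\lambda-\Sigma)^{-1}(I-P)$ are the Cauchy integrals of $(u-\Sigma)^{-1}$ and
$(u-\lambda)^{-1}(u-\Sigma)^{-1}$ around $\lambda$ (Kato, 1966). The eigenvalue,
the suitably signed eigenvector and the reduced resolvent are thus Lipschitz
functions of $\Sigma$, with constants depending on the gap.

Let $\bar s^2,\bar a,\bar S$ be these three objects for the $j$th eigenvalue of
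$RR^*$. The corresponding eigenvector of $R^*R$ is $\bar v=R^*\bar a/\bar s$,
and $\langle\bar v,\phi\rangle=\langle\bar a,R\phi\rangle/\bar s$. The reduced
resolvent of $R^*R$ maps $\phi$ to
\[
\bar s^{-2}\big(\phi-\langle\bar v,\phi\rangle\bar v+R^*\bar SR\phi\big),
\]
as can be checked on each eigenspace. Replacing $(RR^*,R\phi)$ by
$(\tW\tW^*,y)$ in these three expressions gives respectively
\[
f=R^*a_j/s_j,\qquad \theta_0,\qquad h=\phi/s_j^2+R^*z .
\]
Let $v=\iota v_j$, the sign being chosen so that $\langle f,v\rangle\ge0$. Let
$\theta=\langle v,\phi\rangle$, $e=f-v$, and let $S$ be the reduced resolvent
of $\Lambda$ at $\sigma_j^2$. The Lipschitz property, used for the pairs
$(\tW\tW^*,RR^*)$ and $(R^*R,\Lambda)$, shows that
\[
\|e\|+|s_j^2-\sigma_j^2|+|\theta_0-\theta|+\|h-S\phi\|\lesssim\Delta .
\]

Given the core, the scores are independent and have mean
\[
\theta_1=\langle f,\phi\rangle-\frac{\theta_0}2(\|f\|^2-1)
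+\langle h,(\Lambda-s_j^2)f\rangle .
\]
Their second moment is bounded, because $I$ and $I'$ are independent and
$s_j^{-1}$, $\theta_0$, $\|a_j\|$ and $\|z\|$ are bounded. Since
$(\sigma_j^2-\Lambda)S\phi=\phi-\theta v$ and $\langle S\phi,v\rangle=0$, the
first order terms cancel:
\begin{align*}
\theta_1-\theta={}&(\theta-\theta_0)\langle e,v\rangle-\frac{\theta_0}2\|e\|^2
+\langle h-S\phi,(\Lambda-\sigma_j^2)e\rangle\\
&+(\sigma_j^2-s_j^2)\big(\langle h-S\phi,f\rangle+\langle S\phi,e\rangle\big).
\end{align*}
Hence $|\theta_1-\theta|\lesssim\Delta^2$. As $|\theta|\le1$, the projection on
$[-1,1]$ does not increase the error. The mean squared error is thus at most
$C(m^{-2}+E\Delta^4)\lesssim1/n$.
\end{proof}

\begin{proof} of proposition \ref{lower}.\\
In all the constructions, the curves of the second half of the population are
the opposites of those of the first half, so that $\mu=0$.

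(i) Draw $\pi$ uniformly in $[0,1]$, and let the first $N/2$ curves be
constants, independent and Bernoulli($\pi$) given $\pi$. Then $\lambda_1$ is
the mean of these constants. A strategy sees at most $n$ of them, and we may
suppose that it sees exactly $n$. By exchangeability, its choices do not
affect the joint law of the seen and unseen values. The posterior variance of
$\lambda_1$ is at least $(1-2n/N)^2$ times that of $\pi$, whose expectation is
$1/(6(n+2))$. The Bayes risk is therefore at least $1/(24(n+2))$.

(ii) Let $n_1=\lfloor n^{(2\nu+1)/(2\nu+2)}\rfloor$. If
$\Pr(|\mathcal S|\le n_1)\ge1/2$, the argument of (i), applied conditionally on
the panel, gives a risk at least $c/n_1$. Otherwise, with probability at least
$1/2$, we have $|\mathcal T|\le J/2$, where $J=2\lceil n^{1/(2\nu+2)}\rceil$.
We then use the bump functions of Bakhvalov (1959). Fix a smooth, nonzero
function $\varphi\ge0$ supported in $(0,1)$, and independent uniform signs
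$\xi_i$. Give to all the units of the first half the curve
\[
Y(t)=\frac12+c'_\nu J^{-\nu}\sum_{i=1}^J\xi_i\,\varphi(Jt-i+1).
\]
For $c'_\nu$ small, the population belongs to $\mathcal F_\nu$. Moreover
$\lambda_1=\|Y\|^2$ is equal to a constant plus
$c'_\nu J^{-\nu-1}(\int\varphi)\sum_i\xi_i$. When $|\mathcal T|\le J/2$, at
least $J/2$ signs are unobserved. The Bayes risk is thus at least
$c_\nu J^{-2\nu-1}$.

(iii) Write $N=2DK$. Split the first half of the population into $D$ groups of
$K$ units, and $[0,1]$ into $D$ groups of $K$ equal intervals. The curves are
constant on these intervals. Their values form a $DK\times DK$ matrix $X$ of
signs, independent given $\xi$, with mean
\[
\Theta_{ii'}=\frac14\sqrt D\,O_{ii'}+\gamma\,\xi_{ii'},\qquad
\gamma=\frac{c_1D}{\sqrt n},
\]
on block $(i,i')$. Here $\sqrt D\,O$ is a Hadamard matrix, $O$ being
orthogonal, and $c_1$ is a small constant. Under the prior $P_0$, the
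$\xi_{ii'}$ are independent uniform signs. Under the prior $P_1$, we first draw
uniform $u,u'\in\{-1,1\}^D$. The $\xi_{ii'}$ are then independent signs with
mean $12C_0u_iu'_{i'}/\sqrt D$. The constant $C_0\ge1$ is chosen, by (I3), so
that $\xi$ is within $C_0\sqrt D$ of its conditional mean, in operator norm,
with probability at least $0.99$. We take $D\ge C$ large enough for these means
to lie in $[-1,1]$.

We first show that the two priors separate $\lambda_1$. By (I3),
$\sqrt{\lambda_1}=\|X\|/(DK)=\|\Theta\|/D+o_P(1)$ as $K\to\infty$. Under $P_0$,
$\|\Theta\|/\sqrt D$ is within $C_0\gamma$ of $1/4$ with probability at least
$0.99$. Under $P_1$, with the same probability, it is within $C_0\gamma$ of
\[
\big\|I/4+12C_0\gamma\,O^\top uu'^\top/D\big\| .
\]
This norm is at most $1/4+12C_0\gamma$. Taking the symmetric part, it is at
least $1/4+6C_0\gamma(1+u^\top Ou'/D)$. As $u^\top Ou'/D$ is centered with
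variance $1/D$, the norm is at least $1/4+3C_0\gamma$ with probability at least
$1-4/D$. Choose $c_1\le1/(104C_0)$ and $K$ large. There are then two
subintervals of $[1/(100D),1/D]$, at distance at least $c\gamma/D=cc_1/\sqrt n$
from each other, which contain $\lambda_1$ with probability at least $0.9$
under $P_0$ and $P_1$ respectively.

We now show that the data do not separate the priors. Condition on the design,
which reads $n_{ii'}$ distinct entries in block $(i,i')$, with
$\sum n_{ii'}\le n$. Let $p_\pm$ be the densities of these entries given
$\xi_{ii'}=\pm1$, and put
\[
\Xi_{ii'}=\int\frac{(p_+-p_-)^2}{2(p_++p_-)}
\le\min\Big\{1,\int(\sqrt{p_+}-\sqrt{p_-})^2\Big\}
\le\min\{1,Cn_{ii'}\gamma^2\}.
\]
Then $\|\Xi\|_2^2\le Cn\gamma^2=Cc_1^2D^2$. Given $u$ and $u'$, the likelihood
ratio with respect to $P_0$ is the product over the blocks of
$1+12C_0D^{-1/2}u_iu'_{i'}(p_+-p_-)/(p_++p_-)$. Put $\vartheta=144C_0^2/D$. The
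$\chi^2$ divergence between the two laws of the data satisfies
\begin{align*}
1+\chi^2&=E\prod_{i,i'}\big(1+\vartheta\,\Xi_{ii'}u_iu'_{i'}\big)
\le E\exp(\vartheta\,u^\top\Xi u')\\
&\le\det\big(I-\vartheta^2\Xi^\top\Xi\big)^{-1/2}
\le\big(1-\vartheta^2\|\Xi\|_2^2\big)^{-1/2}.
\end{align*}
The second inequality holds because the Laplace transform of a uniform sign is
at most that of a standard Gaussian variable. For $c_1$ small, $\chi^2\le1$,
and the total variation distance is at most $1/2$.

Consider the test that selects the subinterval nearest to $\widehat\lambda_1$.
Its two error probabilities sum to at least $1/2$. Under one of the priors,
with probability at least $0.15$, the population therefore belongs to the
stated class and $|\widehat\lambda_1-\lambda_1|\ge c/\sqrt n$.
\end{proof}

\section*{References}
\begin{description}
\item Achlioptas, D. and McSherry, F. (2007). Fast computation of low-rank matrix
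approximations. {\em J. ACM}, {\bf 54}(2).
\item Alaoui, A. and Mahoney, M.W. (2015). Fast randomized kernel ridge regression
with statistical guarantees. {\em Advances in Neural Information Processing
Systems}, {\bf 28}.
\item Bakhvalov, N.S. (1959). On the approximate calculation of multiple integrals
(in Russian). {\em Vestnik Moskov. Univ.}, {\bf 4}, 3-18.
\item Bhattacharjee, R., Dexter, G., Drineas, P., Musco, C. and Ray, A. (2024).
Sublinear time eigenvalue approximation via random sampling.
{\em Algorithmica}, {\bf 86}. arXiv:2109.07647.
\item Bhattacharjee, R., Musco, C. and Rutkowski, D. (2026). Sublinear time
eigenvector approximation via column sampling. arXiv:2608.00840.
\item Bourarach, N., Picard, F., Rivoirard, V. and Roche, A. (2026). Minimax
estimation of functional principal components from noisy discretized
functional data: the case of smooth processes. arXiv:2605.06417.
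\item Bousquet, O. (2002). A Bennett concentration inequality and its application
to suprema of empirical processes. {\em C. R. Math. Acad. Sci. Paris},
{\bf 334}, 495-500.
\item Cardot, H., Chaouch, M., Goga, C. and Labru\`ere, C. (2010). Properties of
design-based functional principal components analysis. {\em J. Statist. Plann.
Inference}, {\bf 140}, 75-91.
\item Cardot, H., Goga, C. and Lardin, P. (2013). Uniform convergence and asymptotic
confidence bands for model-assisted estimators of the mean of sampled
functional data. {\em Electron. J. Stat.}, {\bf 7}, 562-596.
\item Degras, D. (2014). Rotation sampling for functional data. {\em Statistica
Sinica}, {\bf 24}, 1075-1095.
\item Deville, J.C. (1999). Variance estimation for complex statistics and
estimators: linearization and residual techniques. {\em Survey Methodology},
{\bf 25}, 193-203.
\item Frieze, A., Kannan, R. and Vempala, S. (2004). Fast Monte-Carlo algorithms for
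finding low-rank approximations. {\em J. ACM}, {\bf 51}, 1025-1041.
\item Giles, M.B. (2008). Multilevel Monte Carlo path simulation. {\em Operations
Research}, {\bf 56}, 607-617.
\item Hall, P., M\"uller, H.G. and Wang, J.L. (2006). Properties of principal
component methods for functional and longitudinal data analysis. {\em Ann.
Statist.}, {\bf 34}, 1493-1517.
\item Kato, T. (1966). {\em Perturbation Theory for Linear Operators}. Springer.
\item Khetan, A. and Oh, S. (2017). Spectrum estimation from a few entries.
arXiv:1703.06327.
\item Mathias, R. (1998). Quadratic residual bounds for the Hermitian eigenvalue
problem. {\em SIAM J. Matrix Anal. Appl.}, {\bf 19}, 541-550.
\item Swartworth, W. and Woodruff, D.P. (2025). Tight sampling bounds for eigenvalue
approximation. {\em ACM-SIAM Symposium on Discrete Algorithms}.
arXiv:2411.03227.
\item Tropp, J.A. (2015). An introduction to matrix concentration inequalities.
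{\em Found. Trends Mach. Learn.}, {\bf 8}, 1-230.
\item Vershynin, R. (2018). {\em High-Dimensional Probability}. Cambridge University
Press.
\end{description}

\end{document}
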